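\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Gr}{\Gamma_{\operatorname{real}}}
\begin{document}

\title{The symmetry group of the Toda flow\\on bounded Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Toda flow on bounded Jacobi operators is extended to all bounded Borel generating functions. The continuous generating functions, the shift and one reflection are shown to produce every homeomorphism that commutes with the Toda lattice. This determines the largest continuous extension of the flow of Zhang, Kotani and Xu.
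\end{abstract}

\section{Introduction}

In Flaschka's variables $q=\{a_n,b_n\}_{n\in\Z}$, $a_n>0$, $b_n\in\R$, the Toda lattice reads
\begin{equation}
\dot a_n=a_n(b_n-b_{n-1}),\qquad \dot b_n=2(a_{n+1}^2-a_n^2). \label{toda}
\end{equation}
It preserves the spectrum of the Jacobi operator
\[
(H_qu)_n=a_{n+1}u_{n+1}+a_nu_{n-1}+b_nu_n,
\]
and defines a flow $\varphi_t$ on
\[
Q=Q_{\lambda_0}=\{q;\ \mathrm{sp}H_q\subset I\},\qquad I=[-\lambda_0,\lambda_0].
\]
By scaling we may take $\lambda_0>2$. We give $Q$ the topology of coefficientwise convergence, which is the strong operator topology. The system (\ref{toda}) is the case $f(x)=x$ of the Lax equation $\partial_tH=[f(H)_a,H]$, where $(X_a)_{jk}=\operatorname{sgn}(k-j)X_{jk}$. In terms of the coefficients this equation is
\begin{equation}
\begin{array}{l}
\dot a_n=a_n\left(f(H)_{nn}-f(H)_{n-1,n-1}\right),\\[2pt]
\dot b_n=2\left(a_{n+1}f(H)_{n,n+1}-a_nf(H)_{n-1,n}\right).
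\end{array}\label{lax}
\end{equation}
Polynomials $f$ give the Toda hierarchy, for which we refer to Teschl \cite{t}.

Zhang, Kotani and Xu \cite{zkx} used Sato-Segal-Wilson theory to embed the hierarchy in a flow $\{\mathrm{Toda}(g)\}_{g\in\Gr}$ on $Q$. Their group $\Gr$ consists of the real functions $g=re^{v}$, with $r$ rational, such that $r^{\pm1}$ and $v$ are analytic near $\{z;\ z+z^{-1}\in I\}$. Lemma \ref{compare} shows that this amounts to the shifts and the real analytic $f$. Ong and Remling \cite{or} solved (\ref{lax}) for $f\in C^2$. They left open whether these flows act by unitary equivalence, and they considered global flows for bounded $f$ doubtful, since $f(H)_a$ may be unbounded. Later work \cite{a,kxz,z} has enlarged the class of initial data.

Here we ask how large the group can be. Let $\mathcal B$ be the space of real bounded Borel functions on $I$ and $C(I)$ the subspace of continuous functions. The shift and the reflection
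\[
Sq=\{a_{n+1},b_{n+1}\}_{n\in\Z},\qquad \iota q=\{a_{1-n},-b_{-n}\}_{n\in\Z}
\]
commute with $\varphi_t$.

\begin{theorem}\label{t1}
There is an action $\{\Phi_f\}_{f\in\mathcal B}$ of the additive group $\mathcal B$ on $Q$, commuting with $S$, with the following properties.\newline
(i) $q(t)=\Phi_{tf}q$ is the unique solution of (\ref{lax}) in $Q$ with $q(0)=q$, and $H_{q(t)}$ is unitarily equivalent to $H_q$. For unbounded $f$ the equation is not defined on all of $Q$.\newline
(ii) The maps $\mathrm{Toda}(g)$, $g\in\Gr$, are the maps $S^k\Phi_f$ with $f$ real analytic on $I$.\newline
(iii) $\Phi_f$ is continuous if and only if $f$ is continuous, and $S^k\Phi_f$ is the identity if and only if $k=0$ and $f$ is constant.
\end{theorem}

The main result is that the Toda lattice has no further symmetries.

\begin{theorem}\label{t2}
A homeomorphism $F$ of $Q$ commutes with $\varphi_t$ for all $t\in\R$ if and only if
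\[
F=S^k\Phi_f\quad\text{or}\quad F=\iota S^k\Phi_f\qquad\text{for some }k\in\Z,\ f\in C(I).
\]
\end{theorem}

Since $\iota S=S^{-1}\iota$, it follows that $\Z\times C(I)/\R$ is the largest commutative group of homeomorphisms of $Q$ containing the flow of \cite{zkx}. Continuous maps which preserve spectra and commute with $S$ were studied in \cite{pr,hr}. Theorem \ref{t2} assumes neither property, nor any smoothness of $F$. Invertibility is used, and we do not treat non-invertible maps.

The construction of $\Phi_f$ is the QR method of Symes \cite{sy} and Deift-Li-Tomei \cite{dlt}. The difficulty lies in recovering the spectrum from the topological dynamics of $\varphi_t$. An invariant measure $\mu$ has a rotation number $\alpha_\mu(x)$ in the time variable, which is affine in $\mu$. For a periodic orbit, $\max\alpha_\mu$ is determined by the dimension of the set of nearby periodic points, so $F$ preserves it. Certain convex combinations of finite-gap measures are limits of periodic orbits, and along them the maximum recovers $\alpha_\mu$ on an interval. This forces $F$ or $\iota F$ to preserve soliton spectra, and $k$ and $f$ are then read off from the solitons. The known facts (A1)--(A5) that we use are stated in the Appendix.

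\section{Factorization and derivation of the Lax equation}

Let $L_n$ be the closed span of $\{\delta_k\}_{k\le n}$ in the real space $\ell^2(\Z)$, and $P_n$ the orthogonal projection onto it. For $f\in\mathcal B$ set $W=e^{f(H_q)}$. The subspaces $WL_n$ grow by one dimension at each step, and have trivial intersection and dense union. Their orthogonal projections are
\begin{equation}
P_n'=WP_n(P_nW^2P_n+1-P_n)^{-1}P_nW. \label{proj}
\end{equation}
Normalizing the vectors $(1-P_{n-1}')W\delta_n$ gives an orthonormal basis $e_n=O\delta_n$. This yields the unique factorization
\[
W=OA,\qquad O\text{ orthogonal},\quad AL_n=L_n,\quad A_{nn}>0.
\]
The operator $O^*H_qO=AH_qA^{-1}$ is symmetric and maps $L_n$ into $L_{n+1}$. Its $(n,n-1)$ entry is $a_nA_{nn}/A_{n-1,n-1}>0$. Hence it equals $H_{q'}$ for some $q'\in Q$, and we define $\Phi_fq=q'$. Clearly $\Phi_f$ commutes with $S$, and $\Phi_fq$ depends only on $f|_{\mathrm{sp}H_q}$ modulo constants.

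\begin{lemma}\label{basic}
$\Phi_{f_1}\Phi_f=\Phi_{f_1+f}$ holds, and $(f,q)\mapsto\Phi_fq$ is continuous on $C(I)\times Q$. For fixed $q$, the factor $O$ is strongly continuous under bounded pointwise convergence of $f$.
\end{lemma}

\begin{proof}
If $e^{f_1(H_{q'})}=O_1A_1$, then $e^{(f_1+f)(H_q)}=Oe^{f_1(H_{q'})}A=(OO_1)(A_1A)$, which gives the group law. In both continuity statements $W$ converges strongly, while $W$ and $W^{-1}$ stay bounded. By (\ref{proj}), every $P_n'$ and every $e_n$ then converge strongly.
\end{proof}

Denote the right side of (\ref{lax}) by $X_f(q)$. It is linear in $f$, and its entries are bounded by $4\lambda_0\sup|f|$. By a solution we mean a curve in $Q$ whose coefficients are locally absolutely continuous and satisfy (\ref{lax}) for almost every $t$.

\begin{proposition}\label{ode}
For $f\in\mathcal B$ the curve $\Phi_{tf}q$ has smooth coefficients and is the only solution of (\ref{lax}) starting from $q$.
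\end{proposition}

\begin{proof}
The vectors $e_n(t)$ belonging to $tf$ are smooth by (\ref{proj}). Differentiate $\langle e_m,e_n\rangle=\delta_{mn}$ and $\langle e^{tf(H)}\delta_n,e_m\rangle=0$, $m>n$, at $t=0$. This gives $\dot e_n(0)=-f(H)_a\delta_n$, so the derivative of $\langle e_m,He_n\rangle$ is $[f(H)_a,H]_{mn}$. The group law gives (\ref{lax}) for all $t$.

Let $q(t)$ be any solution, and use the norm $\sum2^{-|n|}(|a_n|+|b_n|)$. In this norm $q(t)$ is Lipschitz, and by dominated convergence $q(t+\varepsilon)=\Phi_{\varepsilon f}q(t)+o(\varepsilon)$ for almost every $t$. For a polynomial $p$ the field $X_p$ is Lipschitz on $Q$. By Gronwall's inequality so is $\Phi_{tp}$, locally uniformly in $t$. Thus $y(t)=\Phi_{-tp}q(t)$ is locally Lipschitz, and $y(t+\varepsilon)=\Phi_{\varepsilon(f-p)}y(t)+o(\varepsilon)$ for almost every $t$. Hence
\[
\Phi_{-tp}q(t)=q(0)+\int_0^tX_{f-p}\left(\Phi_{-sp}q(s)\right)ds.
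\]
The integrand is formed from entries of $O^*H_{q(s)}O$ and $O^*(f-p)(H_{q(s)})O$, where $O$ belongs to $-sp$. By Lemma \ref{basic} the identity survives bounded pointwise limits of $p$, so it holds for all $p\in\mathcal B$. Taking $p=f$ proves uniqueness.
\end{proof}

\begin{lemma}\label{compare}
Statement (ii) of Theorem \ref{t1} holds.
\end{lemma}

\begin{proof}
We use the following facts from \cite[Sections 4, 5]{zkx}. One has $\mathrm{Toda}(z)=S$. A function with $g(z)=g(z^{-1})$ acts trivially. The tau function, and with it $\mathrm{Toda}(g)q$, is continuous under uniform convergence of $g$ on a fixed neighborhood. If $\widehat p$ is the polynomial part of $p(z+z^{-1})$, then $\mathrm{Toda}(e^{2t\widehat p})q$ solves (\ref{lax}) with $f=p$.

On a thin ring-shaped neighborhood of $\{z+z^{-1}\in I\}$ write $g=\pm z^ke^{v_1+v_2}$. Here $v_1$ is analytic inside the outer boundary, $v_2$ is analytic outside the inner boundary and at $\infty$, and both are real. Then $g$ acts as $z^ke^{u}$ with $u(z)=v_1(z)-v_2(z^{-1})$. Define $f$ by $2f(z+z^{-1})=u(z)+u(z^{-1})$. If $u=2\widehat p$, then $f-p$ is constant and $\mathrm{Toda}(e^u)=\Phi_f$. Runge's theorem and Lemma \ref{basic} extend this to all $u$. Every real analytic $f$ occurs, as one sees by splitting $f(z+z^{-1})$ in the same way.
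\end{proof}

\section{Action on finite-gap operators}

Let $E\subset I$ be a finite-gap set with bands $B_1,\dots,B_N$, and let $\cR(E)$ be its isospectral torus, with the angles $\theta_j$ of (A4). We write $f^E$ for the bounded harmonic function on $(\C\cup\{\infty\})\setminus E$ with boundary values $f$. The flux of a harmonic function $u$ around a band $B$ is
\[
\fl_B(u)=\frac1{2\pi}\oint\partial_nu\,ds,
\]
where the contour encloses only $B$ and the normal points outward.

\begin{lemma}\label{torus}
The maps $\Phi_f$, $f\in C(I)$, act transitively on $\cR(E)$, and
\[
\theta_j(\Phi_fq)=\theta_j(q)+\fl_{B_j}(f^E)\pmod 1.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $f=p$ is a polynomial. By (A4) it is enough to compute the velocity at a point where every $\xi_i$ lies in an open gap. The Lax equation gives
\[
\partial_tG(z)=2\sum\nolimits_n\operatorname{sgn}(n)\,p(H)_{0n}\,(H-z)^{-1}_{n0}.
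\]
At $z=\xi_i$ the vector $(H-z)^{-1}\delta_0$ is supported in $\{n;\ \sigma_in>0\}$. Since $G=-\Pi/\sqrt R$, we get $\dot\xi_i\Pi'(\xi_i)/\sqrt{R(\xi_i)}=2\sigma_id(\xi_i)$ with the polynomial
\[
d(z)=\left((p(H)-p(z))(H-z)^{-1}\right)_{00}=p\,\Pi/\sqrt R+O(z^{-1}).
\]
One has $2\partial_z\omega_j=Y_j/\sqrt R$ for a polynomial $Y_j$ of degree at most $N-2$. Integration over a large circle and Green's formula give
\[
\dot\theta_j=\sum_i\frac{Y_j(\xi_i)d(\xi_i)}{\Pi'(\xi_i)}
=\frac1{2\pi i}\oint\frac{pY_j}{\sqrt R}\,dz
=\int p\,\frac{\Delta\omega_j}{2\pi}=\fl_{B_j}(p^E).
\]
If $f$ is constant on each band and all fluxes vanish, then $f^E$ has zero Dirichlet integral and is constant. Hence the first $N-1$ fluxes take all values, which proves transitivity.
\end{proof}

Let $\mu_E$ be the Haar measure of $\cR(E)$. It is the only probability measure on $\cR(E)$ invariant under all $\Phi_f$, $f\in C(I)$, so it is also invariant under $S$.

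\begin{lemma}\label{haar}
Let $E_n$ and $E$ be finite-gap sets and $\Lambda$ a finite set. If $E_n\to E\cup\Lambda$ in the sense of (A3), then $\mu_{E_n}\to\mu_E$ weakly.
\end{lemma}

\begin{proof}
By (A3) the sequence is tight, and a limit point $\mu$ is carried by $\cR(E\cup\Lambda)$. It is invariant under $S$ and all $\Phi_f$, $f\in C(I)$. For $\lambda\in\Lambda$ the numbers $\int1_{\{\lambda\}}(H_q)_{nn}\,d\mu$ are independent of $n$ and have sum at most $1$, so they vanish. Thus $\mu$ is carried by $\cR(E)$ and equals $\mu_E$.
\end{proof}

\section{Weyl functions and rotation number in time}

We use the functions $M_\pm$ and $M=(M_++M_-)/2=-1/G$ of (A1). Along $\varphi_tq$ the Weyl solutions of $Hu=zu$ are transported by $\dot u_n=a_{n+1}u_{n+1}-a_nu_{n-1}$ (see \cite[Chapter 12]{t}). Their normalized values at the site $0$ are therefore
\[
u_\pm(t)=\exp\Big(\mp\int_0^tM_\pm(z,\varphi_sq)\,ds\Big).
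\]
One more differentiation shows that $u_\pm$ solve
\begin{equation}
\ddot u=\left((z-b_0)^2-2a_0^2-2a_1^2\right)u. \label{hill}
\end{equation}
Equivalently, $\mp\dot M_\pm+M_\pm^2=(z-b_0)^2-2a_0^2-2a_1^2$.

From now on an invariant measure is a $\varphi_t$-invariant probability measure on $Q$. For such $\mu$ define the Herglotz function
\[
\Omega_\mu(z)=\int M(z,q)\,\mu(dq).
\]
The next two lemmas adapt arguments of Johnson-Moser \cite{jm} and Kotani \cite{k} to (\ref{hill}).

\begin{lemma}\label{ident}
For $z=x+i\varepsilon$ with $\varepsilon>0$,
\[
\Omega_\mu=\int M_\pm\,d\mu,\qquad
\Omega_\mu'=\int\frac{z-b_0}{M}\,d\mu,\qquad
\frac{\re\Omega_\mu}{\varepsilon}=\int\frac{x-b_0}{\im M_\pm}\,d\mu.
\]
\end{lemma}

\begin{proof}
The Riccati equations give
\begin{gather*}
\partial_t\log M=M_+-M_-,\qquad
\partial_t(M_+'/M)=2M_+'-2(z-b_0)/M,\\
\pm\partial_t\log\im M_\pm=2\re M_\pm-2\varepsilon(x-b_0)/\im M_\pm.
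\end{gather*}
The differentiated functions are bounded on $Q$, since $M_\pm$ and $M_+'$ are bounded and $\im M_\pm\ge\varepsilon$. So each right side has mean zero.
\end{proof}

\begin{lemma}\label{rot}
$\im\Omega_\mu$ extends continuously to $\R$. The boundary function $\alpha_\mu$ vanishes outside $I$, and $\mu\mapsto\alpha_\mu$ is affine and continuous from the weak topology to the uniform norm.
\end{lemma}

\begin{proof}
Fix $t>0$. For $x\in I$ let $n(x,q)$ be the number of zeros in $[0,t]$ of a nontrivial real solution of (\ref{hill}). By Sturm's theorem it is independent of the solution up to $1$. For $z\in\C_+$ the argument of $u_-$ increases strictly. So for any constant $\kappa\ne0$, its increment $\int_0^t\im M_-\,ds$ differs by at most $\pi$ from $\pi$ times the number of zeros of $\re(\kappa u_-)$.

Choose $\kappa$ so that the initial data of $\re(\kappa u_-)$ have norm $1$ and those of $\kappa u_-$ have norm at most $2$. As $z\to x$, the $C^1[0,t]$ distance from $\re(\kappa u_-)$ to the real solution at $x$ with the same initial data tends to $0$, uniformly in $x$ and $q$. Hence there is $\delta(t)>0$ such that
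\[
\Big|\int_0^t\im M_-(z,\varphi_sq)\,ds-\pi n(x,q)\Big|\le4\pi\qquad\text{if }|z-x|<\delta(t).
\]
Integrating, we see that $\im\Omega_\mu$ oscillates by at most $8\pi/t$ on this half disc, for every $\mu$. Since $\Omega_\mu(z)$ is affine and continuous in $\mu$ for $z\in\C_+$, the lemma follows.
\end{proof}

We call $h(\mu)=\max\alpha_\mu$ the \emph{height} of $\mu$.

\begin{lemma}\label{omegaE}
All invariant measures on a torus $\cR(E)$ have the same function $\Omega_\mu=\Omega_E$. Its real part is $U_E=\re z-\mathrm{id}^E$, and
\begin{equation}
\Omega_E'(z)=(z-c)\int_E\frac{\varrho(y)\,dy}{z-y},\qquad
\alpha_E'(x)=-\pi(x-c)\varrho(x). \label{der}
\end{equation}
Here $c\in\R$, and $\varrho$ is a probability density on $E$ which is positive and analytic inside $E$ and has inverse square root singularities at the endpoints.
\end{lemma}

\begin{proof}
By Lemma \ref{ident} and (A2), $\Omega_\mu'=P/\sqrt R$ with a real monic polynomial $P$ of degree $N$, and $\re\Omega_\mu=0$ on $E$. So $\re\Omega_\mu$ is harmonic off $E$ and equals $\re z+O(1)$, which identifies it. By Rolle's theorem $P$ has a zero in each open gap. Let $c$ be the remaining zero. Then $P/((z-c)\sqrt R)$ is the function $-G$ of an element of $\cR(E)$, which gives (\ref{der}).
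\end{proof}

Thus $\alpha_E$ is constant on the gaps. It increases strictly on the part of $E$ to the left of $c$ and decreases strictly on the part to the right. We call $E$ \emph{regular} if $\alpha_E$ attains its maximum at an interior point of $E$. That point is then $c=c(E)$, and (\ref{der}) shows
\begin{equation}
(x-c)U_E(x)>0\qquad\text{for }x\in\R\setminus E. \label{sign}
\end{equation}
By Lemma \ref{torus} the velocity of $\theta_j$ under $\varphi_t$ is $-\fl_{B_j}(U_E)$, which is the increment of $\alpha_E/\pi$ over $B_j$. Hence $\varphi_T$ is the identity on $\cR(E)$ exactly when $T\alpha_E\in\pi\Z$ on all gaps. If the values of $\alpha_E$ on the gaps are rationally independent, the flow on $\cR(E)$ is minimal and uniquely ergodic. We then call $E$ \emph{minimal}.

\section{Periodic orbits and their heights}

We parametrize finite-gap sets by slit domains, in the manner of Marchenko and Ostrovskii \cite{mo}. A \emph{tree} consists of a trunk $[0,ih]$, $h>0$, and finitely many horizontal branches. Each branch leaves the trunk at a positive height, to the left or to the right.

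The function $\Omega_E$ maps $\R$ onto the union of $\R$ and a tree, and $\Omega_E=z-b+o(1)$ at $\infty$ with $b\in\R$. By the argument principle it maps $\C_+$ conformally onto the complement of the tree in $\C_+$. Conversely, take the conformal map belonging to any tree and any $b$. By Schwarz reflection it equals $\Omega_E$, where $E$ is the union of the intervals mapped into the trunk. Set
\[
Z_E=\{x\in\R;\ U_E(x)=0\}.
\]
This is $E$, together with one isolated point if two branches leave the top of the trunk. The gaps of $Z_E$ correspond to the branches, and $E$ is regular exactly when the trunk is higher than all branches.

Let $b$, $h$ and the heights and lengths of finitely many branches vary continuously. Length zero is allowed, and branches on the same side are kept apart. Then $\Omega_E$ varies continuously, locally uniformly on $\C_+\cup\R$, by \cite[Theorem 1.8, Corollary 2.4]{p}. It follows that $Z_E$ varies continuously in the sense of (A3). Indeed, zeros of $U_E$ accumulate only at zeros of the limit, and an isolated zero persists because $U_E$ changes sign there. Moreover, the number of gaps is bounded, and the overlap of each with the limit bands tends to zero, since $\alpha_E$ is constant on a gap.

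Call a regular set $E$ \emph{resonant} if, for some $T>0$, $T\alpha_E\in\pi\Z$ on all gaps and $T\max\alpha_E\notin\pi\Z$. Moving the heights shows that every regular set is a limit of resonant sets, and also of minimal sets, with the same number of bands.

For $q\in\Fix\varphi_T$ let $\mu_q$ be the invariant measure on its orbit.

\begin{lemma}\label{periodic}
If $q\in\Fix\varphi_T$, there is a finite-gap set $E$ such that $\Omega_{\mu_q}=\Omega_E$, $T\alpha_E\in\pi\Z$ on $\R\setminus E$, and $q\in\cR(Z_E)$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_{\mu_q}$. The monodromy matrix of (\ref{hill}) is a real entire function of $z$. It has eigenvectors $(1,\mp M_\pm)$ with eigenvalues $e^{\mp T\Omega}$. So $D=\cosh T\Omega$ is real entire, and $\Omega$ extends continuously to $\R$. On $\R$, the condition $|D|<1$ means $T\im\Omega\notin\pi\Z$, and $|D|\le1$ means $\re\Omega=0$. Since $\alpha_{\mu_q}$ is continuous, supported in $I$ and not identically zero, the closure $E$ of $\{|D|<1\}$ is a nonempty finite-gap set.

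As $\im\Omega$ is constant on each gap, $\re\Omega$ is harmonic off $E$, and so $\Omega=\Omega_E$. Where $|D|<1$ the two eigenvectors are complex conjugate, so $q$ is reflectionless there. Where $|D|>1$ the eigendirections are real, distinct and analytic, so there is no spectrum, by (A1).
\end{proof}

Let $\mathcal P$ be the weak closure of $\{\mu_q;\ q\in\Fix\varphi_T,\ T>0\}$ in the set of invariant measures. From now on $F$ is a homeomorphism of $Q$ commuting with all $\varphi_t$.

\begin{proposition}\label{height}
$h(F_*\mu)=h(\mu)$ for every $\mu\in\mathcal P$.
\end{proposition}

\begin{proof}
Let $q\in\Fix\varphi_T$, and set $k=2\lfloor Th(\mu_q)/\pi\rfloor$. This is the number of places on the trunk, left and right, with height in $(\pi/T)\mathbb N$. We estimate the topological dimension of small neighborhoods of $q$ in $\Fix\varphi_T$. We use the countable sum theorem, and the theorem that a continuous map of a compact space lowers dimension by at most the maximal dimension of its fibers \cite[Theorems III 2, VI 7]{hw}.

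By Lemma \ref{rot}, the points $q'\in\Fix\varphi_T$ near $q$ have at most $k$ such places. The functions $\Omega_{\mu_{q'}}$ are determined by $b$, $h$ and $k$ lengths. So they lie in a continuous injective image of a $\sigma$-compact subset of $\R^{k+2}$. Each fiber of the continuous map $q'\mapsto\Omega_{\mu_{q'}}$ lies in a set $\cR(Z_E)$. This set has dimension at most $k+1$, because by (A2) the map $q'\mapsto(\xi_i)$ has fibers of dimension at most $1$. Finally, $\Fix\varphi_T$ is $\sigma$-compact by (A2), since each of its points is reflectionless on a rational interval. Hence small neighborhoods have dimension at most $2k+3$.

Suppose next that $\mathrm{sp}H_q$ lies in the interior $I^\circ$ of $I$. Lengthen the trunk, and the branches at all $k$ places, by small independent positive amounts. The resulting sets lie in $I$, have $k$ gaps and are distinct, and their tori consist of fixed points of $\varphi_T$. Together these tori are a continuous injective image of a manifold of dimension $2k+1$. By (A3) they accumulate at $q$. So every neighborhood of $q$ contains a cube of dimension $2k+1$.

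Now $F$ is a homeomorphism of $\Fix\varphi_{nT}$ for every $n$. Comparing the lower bound at $q$ with the upper bound at $Fq$ as $n\to\infty$, we get $h(\mu_q)\le h(F_*\mu_q)$. For an arbitrary periodic $q$, apply this to $\vartheta q$, which has period $T/\vartheta$, and let $\vartheta\uparrow1$. The same inequality for $F^{-1}$ gives equality. Lemma \ref{rot} extends it to $\mathcal P$.
\end{proof}

\section{Limits of periodic orbits}

We call $E=E_1\cup B\subset I^\circ$ \emph{admissible} if $E$ is regular, $B$ is its first or last band, $E_1=E\setminus B$, $|B|<|E_1|/2$ and $c(E)\in E_1$. We construct periodic orbits which stay near $\cR(E_1)$ during one part of the period and near $\cR(E)$ during the rest. To do so we replace $B$ by many exponentially short bands, in the spirit of Lax and Levermore \cite{ll}.

\begin{proposition}\label{mix}
Let $E=E_1\cup B$ be admissible and $0<s<1$. Then $(1-s)\mu_1+s\mu_E\in\mathcal P$ for some invariant measure $\mu_1$ on $\cR(E_1)$.
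\end{proposition}

\begin{proof}
Using $\iota$, we may assume that $B$ is the last band. Since $\mathcal P$ is closed, (A3) and Lemma \ref{haar} allow us to assume that $E$ is minimal. Write $U_1=U_{E_1}$, and let $g(z,y)$ be the Green function of the complement of $E_1$. Let $\omega_1,\dots,\omega_m$ be the harmonic measures of all bands of $E_1$ but one, and $\fl_1,\dots,\fl_m$ the fluxes around these bands. By (\ref{der}), with the positive measure $\varkappa=(y-c)\varrho(y)dy$ on $B$,
\begin{equation}
U_E=U_1-\int_Bg(\cdot,y)\,\varkappa(dy). \label{green}
\end{equation}
In particular the integral equals $U_1$ on $B$, and $U_1>0$ there.
\medskip

\noindent1) \emph{Construction of periodic spectra.} For large $n$ put $T=n/(s\varkappa(B))$, and define $x_1<\dots<x_n$ by $\varkappa((-\infty,x_j])=(j-\frac12)/(sT)$. The derivatives $\omega_k'$ are linearly independent on $B$. So there are smooth functions $\chi_l$, supported inside $B$, with $s\int\chi_l\omega_k'\,d\varkappa=\delta_{kl}$. Fix $0<\eta<(1-s)\min_BU_1$. For parameters in the box
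\[
|y_l|\le1\quad(l\le m),\qquad|r_j-(1-s)U_1(x_j)|\le\eta\quad(j\le n),
\]
let $J_j$ be the interval with center $x_j+T^{-1}\sum_ly_l\chi_l(x_j)$ and length $e^{-Tr_j}$. Set $E^*=E_1\cup\bigcup_jJ_j$. The form of $\varrho$ gives $\operatorname{dist}(J_i,J_j)\ge C^{-1}(|i-j|/n)^2$ and $J_j\subset B$. With the arcsine law $\lambda_j$ of $J_j$, define
\[
V_0=U_1-\frac1T\sum_j\int g(\cdot,x)\,\lambda_j(dx).
\]
We have $T^{-1}\sum\lambda_j\to s\varkappa$, and the distance bound makes the logarithmic singularity of $g$ uniformly summable. On $J_j$ the $j$-th term contributes $-r_j+o(1)$, and the others contribute $-sU_1(x_j)+o(1)$. Also $\fl_k(g(\cdot,x))=\omega_k(x)$. Hence, uniformly in $j$ and in the box,
\begin{equation}
V_0|_{J_j}=(1-s)U_1(x_j)-r_j+o(1),\qquad T\fl_k(V_0)=C_{k,n}-y_k+o(1), \label{box}
\end{equation}
where $C_{k,n}$ does not depend on the parameters. The oscillation of $V_0$ on $J_j$ is $O(n^2|J_j|)$.

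Let $w$ be continuous on the sphere, harmonic off $E^*$, zero on $E_1$, and without flux around each $J_j$. Then
\begin{equation}
\sup|w|\le\sum\nolimits_j\operatorname{osc}_{J_j}w. \label{osc}
\end{equation}
Otherwise $w$ would take a regular value $\tau\neq0$, say $\tau>0$, which it takes on no $J_j$. The set $\{w>\tau\}$ would contain some of the $J_j$ and no other point of $E^*$. The flux through its boundary would be nonzero, a contradiction.

By (\ref{osc}) and linear algebra there is a unique such $w$ for which $V=V_0+w$ is constant on every $J_j$. It depends continuously on the parameters and is exponentially small in $T$. So (\ref{box}) holds also for $V$. The Poincar\'e-Miranda theorem gives a point of the box where $V=0$ on all $J_j$ and each $T\fl_k(V)$ is an integer nearest to $C_{k,n}$. At this point $V=U_{E^*}$. Its flux around each $J_j$ is $1/T$, and its total flux is $0$. Therefore
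\begin{equation}
\cR(E^*)\subset\Fix\varphi_T,\qquad r_j=(1-s)U_1(x_j)+o(1), \label{res}
\end{equation}
and $U_{E^*}\to(1-s)U_1+sU_E$ on $\C_+$ by (\ref{green}).
\medskip

\noindent2) \emph{Time spent near $\cR(E_1)$.} Let $\mathcal C$ be the compact set of all $q$ which are reflectionless on $E_1$ and have spectrum in $E$. Let $\rho_q$ be the spectral measure of $\delta_0$. The function $\rho_q(B)$ is continuous on $\mathcal C$, and it vanishes exactly on $\cR(E_1)$. Indeed, if it vanishes, then $G$ is analytic and nonzero on $B$, and (A1) applies.

Let $q^*\in\cR(E^*)\subset\mathcal C$ have every $\xi_i$ at the right end of its gap. Then $M_\pm=M$ for $q^*$. By (A2), $M$ is the corresponding function for $E_1$ multiplied by $\prod_j\big((z-\max J_j)/(z-\min J_j)\big)^{1/2}$. Hence $\int_{J_j}(|M|+|M|^{-1})dx\le C|J_j|$. Constancy of the Wronskian gives $G(z,\varphi_tq^*)=-u_+(t)u_-(t)/M(z,q^*)$. If $\mathcal T(t,x)$ is the transfer matrix of (\ref{hill}) along this orbit, it follows that
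\begin{equation}
\rho_{\varphi_tq^*}(B)\le C\sum\nolimits_je^{-Tr_j}\sup_{x\in J_j}\|\mathcal T(t,x)\|^2. \label{weight}
\end{equation}

On $B\times\cR(E_1)$ the functions $M_\pm$ are real and continuous, and $M>0$. Their mean is $U_1(x)$ for every invariant measure on $\cR(E_1)$, so their time averages converge uniformly to $U_1(x)$. Given $\varepsilon>0$, there is thus $t_0$ such that the transfer matrices over the times $\pm t_0$ have norm less than $e^{t_0(U_1(x)+\varepsilon)}$ on $B\times\cR(E_1)$. By compactness the same holds for all $q\in\mathcal C$ with $\rho_q(B)\le\delta$, for some $\delta>0$. As long as the orbit of $q^*$ stays in this set,
\[
\|\mathcal T(t,x)\|\le C_\varepsilon e^{|t|(U_1(x)+\varepsilon)}.
\]
Fix $s'\in(s,1)$ and take $\varepsilon$ small. Under this bound, (\ref{res}) makes the right side of (\ref{weight}) exponentially small for $2|t|\le(1-s')T$. So for large $n$ the orbit cannot reach $\rho_q(B)=\delta$ during this time, and $\rho_{\varphi_tq^*}(B)\to0$ uniformly there.

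A limit point $\mu\in\mathcal P$ of $\mu_{q^*}$ therefore gives mass at least $1-s$ to $\cR(E_1)$. Write $\mu=(1-s)\mu_1+s\mu_2$ with invariant measures $\mu_1$ on $\cR(E_1)$ and $\mu_2$ on $\mathcal C$. Since $\Omega_\mu=(1-s)\Omega_{E_1}+s\Omega_E$, we have $\Omega_{\mu_2}=\Omega_E$.
\medskip

\noindent3) \emph{Identification of $\mu_2$.} We use Kotani's argument \cite{k}. By the trace formula in (A1), $b_0\le\max B-|E_1|/2<\min B$ on $\mathcal C$. For $z=x+i\varepsilon$ with $x$ inside $B$, Lemma \ref{ident} gives
\begin{multline*}
\frac{U_E(z)}\varepsilon-\partial_\varepsilon U_E(z)+\int\varepsilon\re G\,d\mu_2\\
=\int(x-b_0)\Big(\frac1{2\im M_+}+\frac1{2\im M_-}-\frac{\im M}{|M|^2}\Big)d\mu_2.
\end{multline*}
The left side tends to $0$ with $\varepsilon$, because $U_E$ vanishes on $B$ and $\varepsilon\re G\to0$ boundedly. On the right, $x-b_0>0$ and the second factor is nonnegative. For every $q$ and almost every $x$ this factor has a limit in $[0,\infty]$, which is zero only if $M_+=-\overline{M_-}$ at $x+i0$. By Fatou's lemma and Fubini's theorem, $\mu_2$-almost every $q$ is reflectionless on $B$. So $\mu_2$ is carried by $\cR(E)$, and $\mu_2=\mu_E$ because $E$ is minimal.
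\end{proof}

\section{Preservation of the spectrum}

For admissible $E$, the function $U_{E_1}-U_E$ has constant sign by (\ref{green}) and vanishes on $E_1$. Hopf's lemma and the Cauchy-Riemann equations give
\begin{equation}
\alpha_{E_1}'(c(E))\ne\alpha_E'(c(E))=0. \label{hopf}
\end{equation}

\begin{lemma}\label{step}
Let $E=E_1\cup B$ be admissible and resonant, and $c=c(E)$. Suppose $F\cR(E_1)\subset\cR(\psi E_1)$ for an isometry $\psi$ of $\R$. Then $\widetilde\alpha=\alpha_{F_*\mu_E}\circ\psi$ has a unique maximum point $\widetilde c$, and $\alpha_{E_1}(\widetilde c)=\alpha_{E_1}(c)$. If $\widetilde c=c$, then $F\cR(E)\subset\cR(\psi E)$.
\end{lemma}

\begin{proof}
Note that $\alpha_{\psi E_1}\circ\psi=\alpha_{E_1}$. Propositions \ref{height} and \ref{mix} yield
\begin{equation}
\max\left((1-s)\alpha_{E_1}+s\alpha_E\right)=\max\left((1-s)\alpha_{E_1}+s\widetilde\alpha\right) \label{leg}
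\end{equation}
for $0<s<1$, and hence for $s=1$. Let $T$ be as in the definition of resonance, and $h=\max\alpha_E$. For $q\in\cR(E)$ let $\psi E_q$ be the set that Lemma \ref{periodic} assigns to $Fq$. Then $\alpha_{E_q}$ depends continuously on $q$, its maximum is $h$ by Proposition \ref{height}, and $\widetilde\alpha=\int\alpha_{E_q}\,d\mu_E$.

By (\ref{leg}) the maximum of $\widetilde\alpha$ is also $h$. So at a maximum point $\widetilde c$ we have $\alpha_{E_q}(\widetilde c)=h$ for all $q$. Since $Th\notin\pi\Z$, compactness gives an open interval $J\ni\widetilde c$ on which $T\alpha_{E_q}\notin\pi\Z$ for all $q$. Thus $J\subset E_q$, every $E_q$ is regular with $c(E_q)=\widetilde c$, and $Fq\in\cR(\psi E_q)$. In particular $\widetilde c$ is unique. The function $\widetilde\Omega=\int\Omega_{E_q}\,d\mu_E$ continues analytically across $J$ and equals $i\widetilde\alpha$ there.

Let $x_s$ and $\widetilde x_s$ be maximum points on the two sides of (\ref{leg}). The common maximum is a convex function of $s$. Where it is differentiable, its tangent line is determined by either maximum point, so
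\[
\alpha_{E_1}(x_s)=\alpha_{E_1}(\widetilde x_s),\qquad\alpha_E(x_s)=\widetilde\alpha(\widetilde x_s).
\]
As $s\uparrow1$ through such values, $x_s\to c$ and $\widetilde x_s\to\widetilde c$. This gives $\alpha_{E_1}(\widetilde c)=\alpha_{E_1}(c)$.

Assume $\widetilde c=c$. By (\ref{hopf}), $\widetilde x_s=x_s\ne c$ for these $s$ near $1$. The identity theorem gives $\widetilde\Omega=\Omega_E$. Taking real parts and using (\ref{sign}) for $E_q$, we find $E\subset E_q$ for almost every $q$. On each component of $\R\setminus E$ the functions $\alpha_{E_q}$ are monotone in the same direction, and their mean is constant. Hence $E_q\subset E$ as well. So $Fq\in\cR(\psi E)$ for almost every $q$, and by continuity for all $q$.
\end{proof}

\begin{proposition}\label{iso}
After replacing $F$ by $\iota F$ if necessary, the following holds. For every compact interval $K\subset I^\circ$ and every finite $\Lambda\subset I\setminus K$, the map $F$ sends $\cR(K\cup\Lambda)$ onto itself and commutes there with all $\Phi_f$, $f\in C(I)$.
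\end{proposition}

\begin{proof}
The fixed points of the flow are the constant sequences $q_K$, with spectrum $K$. The graph of $\alpha_K$ is the semicircle over $K$. By Proposition \ref{height}, $Fq_K=q_{K'}$ with $|K'|=|K|$.

Let $\lambda\in I^\circ\setminus K$. By Lemmas \ref{haar} and \ref{rot}, all two-band sets near $K\cup\{\lambda\}$ are admissible. If $E=K\cup B$ is admissible and resonant, the symmetry of $\alpha_K$ shows that $\widetilde c=c$ in Lemma \ref{step} for one of the two isometries $\psi$ with $\psi K=K'$. Thus $F\cR(E)=\cR(\psi E)$, both tori being single orbits. By (A3) this remains true without resonance.

The two isometries give different sets $\psi E$, so the orientation of $\psi$ is locally constant in $E$. For short $B$ it can therefore depend only on whether $B$ lies to the left or to the right of $K$. If the two sides had opposite orientations, the tori of $K\cup B$ and of its mirror image about the center of $K$ would have the same image. This contradicts injectivity. Replacing $F$ by $\iota F$ if necessary, we may assume that $\psi$ is always the translation taking $K$ to $K'$. It maps $I^\circ\setminus K$ into $I$, so it is the identity.

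Let $\mathcal G$ be the family of finite-gap sets $E\subset I^\circ$ with $F\cR(E)\subset\cR(E)$. Among sets with a given number of bands, $\mathcal G$ is closed by (A3). We claim that for $\Lambda\subset I^\circ$ the set $K\cup\Lambda$ is a limit of interior points of $\mathcal G$ with $|\Lambda|+1$ bands. For $|\Lambda|\le1$ this was just proved.

For the induction step let $\lambda\in\Lambda$ be an extreme point of $K\cup\Lambda$. Fix a short interval $B_0\ni\lambda$ such that $K\cup B_0$ is admissible and in $\mathcal G$. Consider $E=E_1\cup B$, where $B$ is close to $B_0$ and $E_1$ is an interior point of $\mathcal G$ close to $K\cup(\Lambda\setminus\{\lambda\})$. By Lemmas \ref{haar} and \ref{rot}, $\alpha_{E_1}$ is close to $\alpha_K$, while $\alpha_E$ and $\alpha_{F_*\mu_E}$ are both close to $\alpha_{K\cup B_0}$. So $E$ is admissible, and the maximum points of the last two functions are close to $c(K\cup B_0)$. By (\ref{hopf}) this is an interior point of $K$ other than its center, so $\alpha_{E_1}$ is strictly monotone on a fixed neighborhood of it. For resonant $E$, Lemma \ref{step} with $\psi=\mathrm{id}$ now gives $\widetilde c=c$ and $E\in\mathcal G$. Resonant sets are dense, so all these $E$ are interior points of $\mathcal G$. Shrinking $B_0$ proves the claim.

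The approximating sets are regular, so they can be taken minimal. On their tori $F$ commutes with a minimal translation flow, and is therefore a translation. Hence it is onto and commutes with every $\Phi_f$. Both properties pass to $\cR(K\cup\Lambda)$ by (A3). One more limit allows $\Lambda$ to contain $\pm\lambda_0$.
\end{proof}

\section{Proof of Theorems by means of solitons}

By Lemma \ref{basic}, the formula in (A5) extends from polynomials to all $f\in\mathcal B$. Thus, on solitons over $K$,
\begin{equation}
S^k\Phi_f\ \text{ multiplies }\gamma_\lambda\text{ by }\ \exp\left(-2\left(f-f^K+kg_K\right)(\lambda)\right). \label{mult}
\end{equation}

\begin{lemma}\label{approx}
If $K$ is a band of $E$, every $q\in\cR(E)$ is a limit of solitons over $K$ with spectrum in $E$.
\end{lemma}

\begin{proof}
We may assume that all $\xi_i$ lie in open gaps. Replace each band other than $K$ by $n+1$ equally spaced points, including its ends. Keep the old $(\xi_i,\sigma_i)$, and put a new $\xi$ at the center of each new gap $(x,x')$. This multiplies $M$ by the factors $\sqrt{(z-x)(z-x')}/(z-\xi)=1+O(n^{-2})$. So the new functions converge to $M$ off $E$. Consequently $b_0$, $\nu_++\nu_-$ and the masses of the old atoms converge.

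The limit measure has no atoms in $E$, so the largest new atom tends to zero. Choose the new signs from left to right so that the partial sums of the signed masses are bounded in modulus by this largest atom. Then $\nu_+-\nu_-$ also converges weakly, and (A1) applies.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t1}}\newline
The action, the first sentence of (i) and statement (ii) were obtained in Section 2. If $f$ is unbounded, choose distinct $x_j\in I$ with $|f(x_j)|\ge2^j$. Set $G=\sum_{j\ge1}2^{-j}(x_j-z)^{-1}$ and $M_\pm=-1/G$. By (A1) this defines $q\in Q$, and the integral defining $f(H_q)_{00}$ diverges.

Suppose that $\Phi_f$ is continuous. By (\ref{mult}) and the last sentence of (A5), $f-f^K$ is continuous on $I\setminus K$ for every $K$. So $f$ is continuous. The converse is in Lemma \ref{basic}. If $S^k\Phi_f$ is the identity, then $f=f^K-kg_K$ on $I\setminus K$. As $K$ shrinks to a point, $g_K(\lambda)\to\infty$ and $f^K(\lambda)-f^K(\lambda')\to0$ for all other points $\lambda,\lambda'$. Hence $k=0$ and $f$ is constant.\ \rule{0.5em}{0.5em}
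\medskip

\noindent\textbf{Proof of Theorem \ref{t2}}\newline
The listed maps are homeomorphisms commuting with $\varphi_t$. Conversely, let $F$ be normalized as in Proposition \ref{iso}. It preserves the part $\gamma\in(0,\infty)^\Lambda$ of $\cR(K\cup\Lambda)$. By (\ref{mult}) it commutes with all multiplications of $\gamma$, so it is itself a multiplication. Letting the other norming constants tend to $0$ shows that the factor of $\gamma_\lambda$ does not depend on $\Lambda$. Write this factor as $e^{-2F_K(\lambda)}$, and set $F_K=0$ on $K$. By (A5), $F_K$ is continuous on $I\setminus K$. By (\ref{mult}) and Lemma \ref{approx},
\begin{equation}
F=\Phi_{F_K|_E}\ \text{ on }\cR(E)\quad\text{whenever }K\subset I^\circ\text{ is a band of }E\subset I. \label{local}
\end{equation}
It remains to glue the functions $F_K$ together.

Let $K_1,K_2\subset I^\circ$ be disjoint intervals, $d=F_{K_1}-F_{K_2}$ and $u=d^{K_1\cup K_2}$. By (\ref{local}) and Lemma \ref{torus}, $\fl_{K_1}(d^E)$ is an integer for every $E$ having $K_1$ and $K_2$ as bands. In particular $k=\fl_{K_1}(u)\in\Z$. We claim that
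\begin{equation}
F_{K_1}-F_{K_2}=u\quad\text{on }I. \label{diff}
\end{equation}
Suppose, say, that $d(x)>u(x)$. Take $E=K_1\cup K_2\cup K_3$ with a short interval $K_3\ni x$ in $I$. Then $d^E-u$ vanishes on $K_1\cup K_2$ and is positive elsewhere. Its flux around $K_1$ is therefore a positive integer. But $d^E-u\to0$ near $K_1$ as $K_3$ shrinks to $x$. This contradiction proves (\ref{diff}).

Decompose $u=u_1-u_2$, where $u_i$ is continuous on $\C$, harmonic off $K_i$, and equal to $k\log|z|+O(1)$ at $\infty$. Define
\[
f=F_{K_1}-u_1=F_{K_2}-u_2\quad\text{on }I.
\]
This function is continuous off $K_1$ and off $K_2$, so $f\in C(I)$. The function $kg_{K_i}-u_i$ is bounded, harmonic off $K_i$, and equal to $f$ on $K_i$. Hence $F_{K_i}=f-f^{K_i}+kg_{K_i}$. Replacing $F$ by $(S^k\Phi_f)^{-1}F$, we may assume by (\ref{mult}) that $F_{K_1}=F_{K_2}=0$.

Let $K$ be disjoint from $K_1\cup K_2$. By (\ref{diff}), $F_K$ has a bounded continuous extension harmonic off $K\cup K_1$, and another harmonic off $K\cup K_2$. Both are even in $\im z$ and they agree on $I$, so they coincide. This extension is harmonic off $K$ and zero on $K$, whence $F_K=0$. For an arbitrary $K$, first apply this to two disjoint intervals so close to $\lambda_0$ that they miss $K\cup K_1\cup K_2$. Using them in place of $K_1,K_2$ gives $F_K=0$.

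By (\ref{local}), $F$ now fixes every spatially periodic $q$ with spectrum in $I^\circ$. Such points are dense in $Q$: repeat a long block of $\vartheta q$, $\vartheta<1$, with a weak coupling between the copies. Hence $F$ is the identity, which completes the proof.\ \rule{0.5em}{0.5em}

\section{Appendix}

\subsection{Weyl functions and reflectionless operators}

\noindent\textbf{(A1)} (\cite[Chapter 2]{t}, \cite[Section 2]{pr}.) Let $m_\pm$ be the Weyl functions of the restrictions of $H_q$ to $\{\pm n\ge1\}$, and $G(z)=(H_q-z)^{-1}_{00}$. Set
\[
M_+=z-b_0+2a_1^2m_+,\qquad M_-=z-b_0+2a_0^2m_-.
\]
Then $M=(M_++M_-)/2=-1/G$ and $M_\pm=z-b_0+2\int(x-z)^{-1}\nu_\pm(dx)$. Bounded $q$ correspond bijectively to triples $(b_0,\nu_+,\nu_-)$, where $\nu_\pm$ are finite measures with infinite compact supports. Convergence in $Q$ is equivalent to convergence of $b_0$ and weak convergence of $\nu_\pm$.

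A real point lies outside the spectrum exactly when $M_\pm$ are meromorphic near it, and it is neither a common pole of $M_\pm$ nor a zero of $M$. For $q\in Q$ the trace formula
\[
b_0=-\lambda_0+\frac1\pi\int_I\arg M(x+i0)\,dx
\]
holds. One calls $q$ \emph{reflectionless} on a set if $M_+(x+i0)=-\overline{M_-(x+i0)}$ almost everywhere on it. In that case $\arg M=\pi/2$ there.
\medskip

\noindent\textbf{(A2)} (\cite[Section 2]{pr}.) The elements of $Q$ that are reflectionless on a given set of positive measure form a compact set. Let $Z$ be a disjoint union of $N$ sets $[e_j,e_j']$, not all of them points. If none is a point, $Z$ is a \emph{finite-gap set}. Let $\cR(Z)$ be the set of all $q$ that are reflectionless on $Z$ and have spectrum in $Z$. Its elements are given by
\[
M=\frac{\sqrt R}{\Pi},\qquad R=\prod_{j=1}^N(z-e_j)(z-e_j'),\qquad\Pi=\prod_{i=1}^{N-1}(z-\xi_i),
\]
where $\xi_i$ lies in the closure of the $i$-th gap. The absolutely continuous part of $\nu_++\nu_-$ is shared equally. An atom at $\xi_i$ in an open gap belongs to $\nu_{\sigma_i}$, where $\sigma_i=\pm$. An atom at an isolated point of $Z$ is divided arbitrarily. All choices occur. A spatially periodic $q$ has a finite-gap spectrum $E$ and lies in $\cR(E)$.
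\medskip

\noindent\textbf{(A3)} (\cite[Theorem 1.4(b)]{pr}.) For such sets write $Z_n\to Z$ if they converge in the Hausdorff metric and $|Z_n\triangle Z|\to0$. Then $\cR(Z_n)\to\cR(Z)$ in the Hausdorff metric. The cited theorem requires that $\nu_++\nu_-$ have no singular continuous part for $q\in\cR(Z)$, which is clear from (A2).

\subsection{Finite-gap tori and solitons}

\noindent\textbf{(A4)} (\cite{syu}, \cite[Chapters 8, 9, 13]{t}.) Let $E$ be a finite-gap set, and $\omega_j$ the harmonic measure of its band $B_j$ in the complement of $E$. The angles
\[
\theta_j(q)=\frac12\sum\nolimits_i\sigma_i\omega_j(\xi_i)\in\R/\Z
\]
have a constant sum, and $(\theta_1,\dots,\theta_{N-1})$ is a homeomorphism of $\cR(E)$ onto $(\R/\Z)^{N-1}$. Every flow of the Toda hierarchy preserves $\cR(E)$ and acts there as a translation with constant velocity.
\medskip

\noindent\textbf{(A5)} (\cite{gt}, \cite[Chapters 10, 11, 13, 14]{t}.) Let $K$ be a compact interval and $\Lambda\subset\R\setminus K$ a finite set. Then $\cR(K\cup\Lambda)$ consists of the \emph{solitons over $K$}. They are parametrized bijectively and continuously by norming constants $\gamma\in[0,\infty)^\Lambda$, where $\gamma_\lambda=0$ means that the eigenvalue $\lambda$ is absent. For $K=[-2,2]$ and $\lambda=\zeta_\lambda+\zeta_\lambda^{-1}$, $|\zeta_\lambda|<1$, they are
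\begin{gather*}
a_n^2=\frac{\tau_n(0)\tau_{n-2}(0)}{\tau_{n-1}(0)^2},\qquad
b_n=\partial_\varepsilon\log\frac{\tau_n}{\tau_{n-1}}\Big|_{\varepsilon=0},\\
\tau_n(\varepsilon)=\det\Big(\delta_{\lambda\lambda'}+\gamma_\lambda e^{\varepsilon(\zeta_\lambda-\zeta_\lambda^{-1})}\frac{(\zeta_\lambda\zeta_{\lambda'})^{n+1}}{1-\zeta_\lambda\zeta_{\lambda'}}\Big).
\end{gather*}
Other intervals are reached by an affine change of $H_q$. Let $g_K$ be the Green function of $\C\setminus K$ with pole at $\infty$. The shift multiplies $\gamma_\lambda$ by $e^{-2g_K(\lambda)}$. The time one map of (\ref{lax}) for a polynomial $p$ multiplies it by $e^{-2(p-p^K)(\lambda)}$. For $K=[-2,2]$ these factors are $\zeta_\lambda^2$ and $\exp(2\widehat p(\zeta_\lambda)-2\widehat p(\zeta_\lambda^{-1}))$.

A one-soliton is continuous in $(\lambda,\gamma)$ and tends to $q_K$ as $\gamma\to0$ or $\gamma\to\infty$, locally uniformly in $\lambda$. Hence, if a continuous map sends the one-soliton $(\lambda,1)$ to $(\lambda,\gamma(\lambda))$ with $\gamma(\lambda)>0$, then $\gamma(\lambda)$ is continuous.

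\end{document}
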